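\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HM}{\mathscr{H}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Aam}{\mathscr{A}^m(\alpha,M)}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Self-avoidance without flatness assumptions]{Self-avoidance without flatness assumptions and the energy space of M\"obius-invariant energies in arbitrary dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the M\"obius-invariant energies $E^\tau$, $\tau>-1$, that K\"afer and von der Mosel defined on $m$-dimensional subsets of $\R^n$. We show that a rectifiable set without boundary and with finite energy is, up to a null set, a disjoint union of embedded Lipschitz submanifolds. No flatness, density bound or parametrization is assumed. For the admissible sets of K\"afer and von der Mosel we replace the smallness condition in their self-avoidance theorem by an explicit inequality with optimal constant. We also determine the energy space, which they left open. For $\tau>0$ a Lipschitz submanifold has locally finite energy if and only if its Gauss map is locally of class $W^{1/(1+\tau),(1+\tau)m}$. For $\tau\le0$ and $m\ge2$ this happens if and only if every component is a round sphere or a plane.
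\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and outline}
O'Hara's energy of knots \cite{OH1} is invariant under M\"obius transformations \cite{FHW}. Blatt \cite{Bl} showed that it is finite precisely on embedded curves whose arclength parametrization is of class $W^{3/2,2}$. Kusner and Sullivan \cite{KS} extended the energy to submanifolds by means of the conformal angle, and K\"afer and von der Mosel \cite{KM} carried this construction over to non-smooth sets as follows.

Let $1\le m<n$, and let $\G$ be the Grassmannian of $m$-dimensional subspaces of $\R^n$ with the metric
\[
\angle(F,G):=\|\Pi_F-\Pi_G\|=\|\Pi_{G^\perp}\Pi_F\|,
\]
where $\Pi_F$ is the orthogonal projection onto $F$. This is the sine of the largest principal angle. Write $\RR_{xy}$ for the reflection in the hyperplane $(x-y)^\perp$. For a Borel set $\Sigma\subset\R^n$, a Borel map $H\colon\Sigma\to\G$ and $\tau>-1$ put $a(x,y):=\angle(\RR_{xy}H(x),H(y))$ and
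\begin{equation}\label{energy}
E^\tau(\Sigma):=\int_\Sigma\int_\Sigma\frac{a(x,y)^{p}}{|x-y|^{2m}}\,d\HM^m(x)\,d\HM^m(y),\qquad p:=(1+\tau)m.
\end{equation}
If $\HM^m$ is not $\sigma$-finite on $\Sigma$, we read this as the supremum over $\sigma$-finite Borel subsets, which only weakens our hypotheses. The energy is \emph{locally finite} if it is finite on bounded parts of $\Sigma$. The energy $E^1$ is comparable to the unoriented Kusner--Sullivan energy \cite[Corollary A.7]{KM}.

The main theorem of \cite{KM} concerns a class $\Aam$ of sets with a uniform cone condition and a uniform lower density bound, recalled in Definition \ref{def:adm}. For $m\ge2$ it states that such a set is an embedded Lipschitz submanifold if its energy is locally finite and
\begin{equation}\label{old}
\alpha(M+1)<\delta(m)/50,
\end{equation}
where $\delta(m)$ is a small constant. It is also proved there that graphs of class $C^{0,1}\cap W^{\frac{2+\tau}{1+\tau},(1+\tau)m}$ have locally finite energy for $\tau>0$. The converse is left open for $m\ge 2$, even for embedded $C^1$-submanifolds.

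O'Hara \cite{OH2} proved self-repulsiveness of the Kusner--Sullivan energy under uniform curvature bounds. More is known for tangent-point energies, which are not M\"obius invariant: see \cite{SM} for the range above scale invariance, and \cite{Ka,BRSV} for the scale-invariant case. Those energies measure the deviation from planes directly, whereas $E^\tau$ vanishes on every round sphere, however small.

In this paper we prove self-avoidance without any cone or density condition, find the optimal replacement for \eqref{old}, and determine the energy space for every $\tau>-1$ and $m\ge2$.

\subsection{Main results}
A closed set $\Sigma\subset\R^n$ is an \emph{embedded Lipschitz submanifold} if each of its points has an open neighbourhood $U$ with $\Phi(\Sigma\cap U)=\R^m\cap\Phi(U)$ for some bi-Lipschitz homeomorphism $\Phi$ of $\R^n$. It has \emph{almost isometric charts} if the bi-Lipschitz constants can be taken arbitrarily close to $1$. On rectifiable sets $H$ is the approximate tangent plane, unless another field is specified.

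Every subset of a plane has zero energy, so a self-avoidance theorem needs a hypothesis that excludes edges and holes. We use the vanishing of the boundary modulo $2$.

\begin{defin}[Sets without boundary]\label{def:cycle}
Let $\Sigma\subset\R^n$ be a countably $m$-rectifiable Borel set of locally finite $\HM^m$-measure. We say that $\Sigma$ is \emph{without boundary} if, for every mod $2$ cycle $\sigma_1+\dots+\sigma_l$ of affine $(n-m)$-simplices, the number $\sum_i\#(\Sigma\cap(\sigma_i+v))$ is even for almost every $v\in\R^n$.
\end{defin}

This holds for rectifiable cycles modulo $2$ in the sense of \cite[4.2.26]{Fe}. Examples are reduced boundaries of sets of finite perimeter, and Lipschitz images of closed manifolds in which almost every point is covered once. Such sets may have self-intersections, cusps, arbitrarily thin tentacles and infinite topology.

\begin{thm}[Self-avoidance for rectifiable sets]\label{thm:cycle}
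Let $\tau>-1$, and let $\Sigma$ be a rectifiable set without boundary with $E^\tau(\Sigma)<\infty$. Then, up to an $\HM^m$-null set, $\Sigma$ is the union of at most countably many pairwise disjoint, connected, embedded Lipschitz submanifolds with almost isometric charts.
\end{thm}

Infinitely many components do occur, and the components need not be local graphs; see Section \ref{sec:ex}. We turn to the sets of \cite{KM}, which are not assumed to be rectifiable or to have locally finite measure.

\begin{defin}[Admissible sets {\cite[Definition 1.1]{KM}}]\label{def:adm}
Let $\alpha,M>0$. A closed set $\Sigma$ with a field $H$ belongs to $\Aam$ if it has a dense subset $\Sigma^*$ with the following property. For each compact $K\subset\Sigma$ there are $R_K\in(0,1]$ and $c_K>0$ such that, for all $x\in\Sigma^*\cap K$ and all $\xi$ in a dense subset of $H(x)\cap B_{R_K}(0)$, some $y\in\Sigma$ satisfies
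\begin{gather*}
\Pi_{H(x)}(y-x)=\xi,\qquad |\Pi_{H(x)^\perp}(y-x)|\le\alpha|\xi|,\\
\HM^m\big(\{z\in\Sigma\cap B_r(y):\angle(H(z),H(x))<M\alpha\}\big)\ge c_Kr^m\quad\text{for }0<r\le R_K/10^5.
\end{gather*}
\end{defin}

By a \emph{Lipschitz immersed manifold} we mean the image of a proper, locally bi-Lipschitz map from an $m$-dimensional Lipschitz manifold without boundary into $\R^n$. The bi-Lipschitz constants may be large.

\begin{thm}[Self-avoidance for admissible and immersed sets]\label{thm:adm}
Let $\Sigma$ have locally finite energy $E^\tau$ for some $\tau>-1$. Suppose that one of the following holds.
\begin{itemize}
\item[(i)] $\Sigma\in\Aam$ and
\begin{equation}\label{new}
M\alpha\sqrt{1+\alpha^2}<1.
\end{equation}
\item[(ii)] $\Sigma\in\Aam$ with arbitrary $\alpha,M$, and either $\HM^m(\Sigma\setminus\Sigma^*)=0$ or $n<2m$.
\item[(iii)] $\Sigma$ is a Lipschitz immersed manifold.
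\end{itemize}
Then $\Sigma$ is an embedded Lipschitz submanifold with almost isometric charts, and $H(x)=T_x\Sigma$ almost everywhere. In cases {\rm(i)} and {\rm(ii)} with $\alpha<1$, the set $\Sigma$ is locally a Lipschitz graph.
\end{thm}

Condition \eqref{old} implies \eqref{new} and $\alpha<1$, so this contains the self-avoidance theorem \cite[Theorem 1.3]{KM}. The constant in \eqref{new} is optimal: if $n>2m$ and $M\alpha\sqrt{1+\alpha^2}>1$, then $\Aam$ contains a self-intersecting set of zero energy. We do not treat the case of equality. For $n=2m$ see Remark \ref{rem:2m}.

Both theorems reduce the study of finite energy to Lipschitz submanifolds, for which we have the following characterization.

\begin{thm}[Energy space]\label{thm:space}
Let $\Sigma$ be an embedded Lipschitz submanifold.
\begin{itemize}
\item[(i)] For $\tau>0$, the energy $E^\tau$ is locally finite on $\Sigma$ if and only if
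\begin{equation}\label{sob}
\int_K\int_K\frac{\angle(H(x),H(y))^{(1+\tau)m}}{|x-y|^{2m}}\,d\HM^m(x)\,d\HM^m(y)<\infty\quad\text{for all compact }K\subset\Sigma.
\end{equation}
If $\Sigma$ is locally a Lipschitz graph, this means that the graph functions belong to $W_{\rm loc}^{\frac{2+\tau}{1+\tau},(1+\tau)m}$.
\item[(ii)] For $-1<\tau\le0$ and $m\ge2$, the energy $E^\tau$ is locally finite on $\Sigma$ if and only if every component of $\Sigma$ is a round $m$-sphere or an affine $m$-plane.
\end{itemize}
\end{thm}

Theorems \ref{thm:adm} and \ref{thm:space} answer the question raised after \cite[Theorem 1.5]{KM}. In particular, a compact embedded $C^1$-submanifold has finite Kusner--Sullivan energy if and only if it is of class $W^{3/2,2m}$.

\subsection{Strategy of proofs}
Blow-ups of a set of finite energy have zero energy. In Appendix \ref{app:A} we classify all configurations of zero energy: the planes are either tangent to one $m$-sphere or $m$-plane, or they are in a degenerate normal position. The proof combines the light cone model of M\"obius geometry with a classical incidence lemma for subspaces. Each hypothesis of Theorem \ref{thm:adm} excludes the degenerate position, and flatness on small scales follows.

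For Theorem \ref{thm:cycle} no density bounds are available. Instead we start at a point with an approximate tangent plane and propagate closeness to a sphere, together with the parity of intersection numbers, from ball to ball. Linking modulo $2$ was used to prevent holes in \cite{SM}.

To obtain \eqref{sob} we compare $H(x)$ and $H(y)$ through a distant third point. The resulting error can be absorbed when $p>m$, as in Marchaud's inequality for moduli of smoothness.

The bi-Lipschitz criteria of Toro \cite{To2} and David and Toro \cite{DT} require square summability of flatness numbers, which \eqref{sob} does not provide. We use instead that the tangent plane turns only on a set of very small content, and undo the turning by nested twists (Appendix \ref{app:B}). This is in the spirit of Toro's theorem on surfaces with square integrable curvature \cite{To1}; see also \cite{MS}. A related way of making a map affine on isolated cubes appears in \cite{AS}.

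Theorem \ref{thm:space}(ii) rests on a weak form of Joachimsthal's theorem on plane sections and on a criterion for constant functions from \cite{Br}.

\section{Examples}\label{sec:ex}

\subsection{Crossing planes with zero energy}
Let $n>2m$ and $M\alpha\sqrt{1+\alpha^2}>1$. Fix $N\in\G$, two different planes $P_1,P_2\in\G$ contained in $N^\perp$, and linear isometries $J_i\colon P_i\to N$. Let $\Sigma:=P_1\cup P_2$, and let $\Sigma^*$ be a countable dense subset avoiding $P_1\cap P_2$. Put
\[
H:=N\ \text{ on }\Sigma\setminus\Sigma^*,\qquad H:=F_i:=\{v+\alpha J_iv:v\in P_i\}\ \text{ on }\Sigma^*\cap P_i.
\]
The plane $P_i$ projects onto $F_i$, and $|\Pi_{F_i^\perp}v|=\alpha|\Pi_{F_i}v|$ for $v\in P_i$. Moreover $\angle(N,F_i)=(1+\alpha^2)^{-1/2}<M\alpha$. Hence $\Sigma\in\Aam$. Since $\RR_{xy}N=N$ for $x,y\in N^\perp$, the energy vanishes for every $\tau$.

\subsection{Infinitely many components}
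Let $\Sigma$ be the union of $m$-spheres with centres $2^{-i}e_1$ and radii $8^{-i}$, $i\ge1$. This is a rectifiable set without boundary. Each sphere has zero energy, and the spheres with indices $i<j$ interact with energy at most $C(4^i8^{-i}8^{-j})^m$. Thus $E^\tau(\Sigma)<\infty$.

\subsection{A spiral}
Let $m\ge2$, let $O(\theta)$ be the rotation of $\R^{m+1}$ by the angle $\theta$ in the last two coordinates, and put $f(\xi):=O(\log\log(e+1/|\xi|))\,\xi$. This map is bi-Lipschitz, and $|D^2f(\xi)|\le C/(|\xi|\log(1/|\xi|))$ near $0$. Its restriction to $\R^m$ therefore has a derivative in $W^{1,m}_{\rm loc}\subset W^{m/p,p}_{\rm loc}$ for all $p>m$. By Theorem \ref{thm:space}, $f(\R^m)$ has locally finite energy for all $\tau>0$. Every line through $0$ meets this set in points accumulating at $0$, so it is not a graph over any plane near $0$.

\section{Finite energy yields Lipschitz submanifolds}\label{sec:mfd}

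Since $a\le1$, the energy is non-increasing in $\tau$. In this section we may therefore assume $\tau>0$, that is, $p>m$.

We write $B_r:=B_r(0)$, and $\lambda B$ for the ball concentric with $B$ with $\lambda$ times its radius. A \emph{round set} $S$ is an $m$-sphere or an affine $m$-plane. Its inverse radius is $\kappa(S)$, and $\hat S:=\{(x,T_xS):x\in S\}$.

\subsection{Blow-up limits}
Let $\Sigma_{x,r}:=(\Sigma-x)/r$, with the transported field $H$. To a sequence $(\Sigma_j,H_j)$ we associate the measures
\[
V_j(A):=\HM^m\big(\{y\in\Sigma_j:(y,H_j(y))\in A\}\big),\qquad A\subset\R^n\times\G,
\]
which need not be locally bounded. The sequence has \emph{vanishing energy} if $E^\tau(\Sigma_j\cap B_R)\to0$ for every $R$.

If $\Sigma$ has finite energy and $r_j\to0$, then $\Sigma_{x_j,r_j}$ has vanishing energy for arbitrary centres $x_j$. This follows from scale invariance and dominated convergence, applied to the pairs with $|x-y|<2Rr_j$. (In the non-$\sigma$-finite case, apply it on a $\sigma$-finite subset that attains the supremum.) The same holds for locally finite energy and bounded centres.

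\begin{lem}[Blow-up]\label{lem:blow}
Let $(\Sigma_j,H_j)$ have vanishing energy. After passing to a subsequence, there is a closed set $Z\subset\R^n\times\G$ such that
\begin{itemize}
\item[(a)] $\liminf V_j(U)>0$ for every open $U$ that meets $Z$;
\item[(b)] $V_j(K)\to0$ for every compact $K$ disjoint from $Z$.
\end{itemize}
If the projection $Z_0$ of $Z$ to $\R^n$ has at least two points, then one of the following holds.
\begin{itemize}
\item[(T)] $Z\subset\hat S$ for a round set $S$.
\item[(N)] For all $(x,P)\in Z$ and $\nu\in P$ there is $\lambda\in\R$ with $\langle\nu,y-x\rangle=\lambda|y-x|^2$ for all $y\in Z_0$.
\end{itemize}
If {\rm(N)} holds and $Z_0$ is unbounded and contains $0$, then $Z\subset N^\perp\times\{N\}$ for some $N\in\G$.
\end{lem}

\begin{proof}
Arrange that $V_j(U)$ converges in $[0,\infty]$ for each $U$ in a countable base. Let $Z$ be the complement of the union of those $U$ for which the limit is zero. This gives (a) and (b).

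Let $(x,P),(y,Q)\in Z$ with $x\ne y$. If $\RR_{xy}P\ne Q$, the integrand in \eqref{energy} has a positive lower bound on a product of neighbourhoods of these two points. By (a) this contradicts vanishing energy. (A Borel set of infinite $\HM^m$-measure has compact subsets of arbitrarily large finite measure \cite[Chapter 8]{Ma}.) Hence $\RR_{xy}P=Q$, and Lemma \ref{lem:A} gives the alternative.

For the last assertion take $(0,N)\in Z$. Unboundedness forces $\lambda=0$, so $Z_0\subset N^\perp$. Then $\RR_{xy}N=N$ for all distinct $x,y\in Z_0$, and all planes in $Z$ equal $N$.
\end{proof}

\begin{defin}\label{def:flat}
A closed set $\Gamma$ with a field $H$ is \emph{asymptotically flat} if the following two conditions hold.
\begin{itemize}
\item[(F1)] For every compact $K\subset\Gamma$ there is $c>0$ with $\HM^m(\Gamma\cap B_r(x))\ge cr^m$ for $x\in K$, $0<r\le1$.
\item[(F2)] If $x_j\in\Gamma$ is bounded and $r_j\to0$, then a subsequence of $\Gamma_{x_j,r_j}$ converges locally in the Hausdorff sense to some $P\in\G$, and $V_j(K)\to0$ for all compact $K$ disjoint from $\hat P$.
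\end{itemize}
\end{defin}

\begin{prop}\label{prop:flat}
Under the hypotheses of Theorem \ref{thm:adm}, the set $\Sigma$ is asymptotically flat.
\end{prop}

\begin{proof}
For admissible sets, let $\xi\to0$ in Definition \ref{def:adm}. This gives the bound in (F1) on $\Sigma^*$, and by density on $\Sigma$. For immersed manifolds, each $x\in\Sigma$ equals $g(0)$ for an $L$-bi-Lipschitz map $g\colon \R^m\cap B_R\to\Sigma$, where $L$ and $R$ are locally uniform by properness. This also gives (F1).

Let $x_j\in\Sigma$ be bounded and $r_j\to0$, and apply Lemma \ref{lem:blow} to $\Sigma_j:=\Sigma_{x_j,r_j}$. By (F1), (a) and (b), the sets $\Sigma_j$ converge locally in the Hausdorff sense to $Z_0$, and $0\in Z_0$. It remains to show that $Z=\hat P$ for a plane $P$.

\emph{Admissible sets.} Choose rescaled points $z_j$ of $\Sigma^*$ with $z_j\to0$ and, after passing to a subsequence, $H_j(z_j)\to F$. Definition \ref{def:adm} and (b) show that for every $\xi\in F$ there is $(y,Q)\in Z$ with
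\begin{equation}\label{limcone}
\Pi_Fy=\xi,\qquad|\Pi_{F^\perp}y|\le\alpha|\xi|,\qquad\angle(Q,F)\le M\alpha.
\end{equation}
In particular $Z_0$ is unbounded. Suppose that $Z\subset N^\perp\times\{N\}$. Then $N^\perp$ projects onto $F$, so $n\ge2m$. For $|\xi|=1$ we obtain
\[
1=|(\Pi_F-\Pi_N)y|\le\angle(F,N)\sqrt{1+\alpha^2}\le M\alpha\sqrt{1+\alpha^2},
\]
so \eqref{new} fails. If $\Sigma^*$ has full measure, then (a) allows us to choose $z_j$ with $F=N$, and the same inequality is absurd. Thus (N) is excluded in all cases.

Hence $Z\subset\hat P$ for some $P\in\G$. Since $Z_0\subset P$ projects onto $F$, we have $Z=\hat P$, and \eqref{limcone} gives
\begin{equation}\label{coneangle}
\arcsin\angle(P,F)\le\arctan\alpha.
\end{equation}

\emph{Immersed manifolds.} A subsequence of the rescaled maps $g_j$ converges to a bi-Lipschitz map $g\colon\R^m\to Z_0$. The image of $Dg_j$ is $H_j\circ g_j$ almost everywhere. If $Z\subset N^\perp\times\{N\}$, then (b) gives $\Pi_{N^\perp}Dg_j\to0$ in $L^1_{\rm loc}$. So $g=\Pi_{N^\perp}g$ is constant, which is absurd. Hence $Z\subset\hat P$ for a plane $P$, and $g(\R^m)=P$ by invariance of domain.
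\end{proof}

\subsection{From flatness to Lipschitz charts}\label{sec:charts}

\begin{thm}\label{thm:core}
An asymptotically flat set $\Gamma$ with locally finite energy $E^\tau$, $\tau>0$, is an embedded Lipschitz submanifold with almost isometric charts. It satisfies \eqref{sob}, and $H(x)=T_x\Gamma$ almost everywhere.
\end{thm}

Throughout this subsection $\Gamma$ is such a set, and $\mu$ is the restriction of $\HM^m$ to $\Gamma$. Let $P(x,r)\in\G$ minimize the Hausdorff distance between $P\cap B_1$ and $\Gamma_{x,r}\cap B_1$. Arguing by contradiction, we obtain the following from (F2). For fixed $R\ge 1$ and $\delta>0$, locally uniformly in $x\in\Gamma$ as $r\to0$:
\begin{itemize}
\item[(P1)] in $B_{Rr}(x)$, each of the sets $\Gamma$ and $x+P(x,r)$ lies within $o(r)$ of the other;
\item[(P2)] $\mu(\{y\in B_{Rr}(x):\angle(H(y),P(x,r))>\delta\})=o(r^m)$;
\item[(P3)] $\angle(P(y,s),P(x,r))=o(1)$ for $y\in\Gamma\cap B_{Rr}(x)$ and $r/R\le s\le Rr$.
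\end{itemize}
In the next three lemmas, centres lie in a fixed compact set, on which constants and the meaning of ``small $r$'' may depend.

\begin{lem}[Upper density bound]\label{lem:upper}
For small $r$ one has $\mu(B_r(x))\le Cr^m$.
\end{lem}

\begin{proof}
Let $P:=P(x,r)$ and $G:=\{y\in\Gamma\cap B_{3r}(x):\angle(H(y),P)>1/10\}$. Then $\mu(G)\le r^m$ by (P2). Consider first the points $y\in\Gamma\cap B_r(x)$ with $\angle(P(y,s),P)\le1/5$ for all $s\le2r$. By (P1), any two of them satisfy $|\Pi_{P^\perp}(y-z)|\le|y-z|/2$. So they form a set of measure at most $Cr^m$.

For any other $y$ choose $s\le2r$ with $\angle(P(y,s),P)>1/5$. On $B_s(y)\setminus G$ we have $\angle(H,P(y,s))>1/10$, so this set has measure at most $cs^m/2$ by (P2). With (F1) we get $\mu(B_s(y))\le2\mu(G\cap B_s(y))$. By Besicovitch's covering theorem these points $y$ form a set of measure at most $C\mu(G)$.
\end{proof}

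Put
\[
d(x,y):=\angle(H(x),H(y)),\qquad t(x,y):=|\Pi_{H(x)^\perp}(y-x)|/|y-x|.
\]
With $u=(y-x)/|y-x|$ we have $\RR_{xy}=I-2uu^T$, so $\angle(\RR_{xy}H(x),H(x))=2t\sqrt{1-t^2}$. Therefore
\begin{equation}\label{adt}
2t\sqrt{1-t^2}\le a+d,\qquad a\le d+2t.
\end{equation}

\begin{lem}[Sobolev estimate]\label{lem:sob}
The set $\Gamma$ satisfies \eqref{sob}.
\end{lem}

\begin{proof}
Fix a compact $K\subset\Gamma$, and let $A(x,r):=\{y\in\Gamma:r\le|y-x|<2r\}$. By (F1), (P1) and Lemma \ref{lem:upper}, $\mu(A(x,r))$ is comparable to $r^m$ for small $r$. For $f\in\{a,d,t\}$ consider the finite quantities
\[
I_f(r):=r^{-2m}\int_K\int_{A(x,r)}f(x,y)^p\,d\mu(y)\,d\mu(x).
\]

\emph{Step 1.} If $\angle(H(x),P(x,r))\le1/2$, then $t(x,\cdot)\le3/4$ on $A(x,r)$ by (P1), and so $t\le a+d$ there by \eqref{adt}. Otherwise (P2) gives $d(x,\cdot)\ge1/4$ on at least half of $A(x,r)$, while $t\le1$. Hence, for small $r$,
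\begin{equation}\label{It}
I_t(r)\le C\big(I_a(r)+I_d(r)\big).
\end{equation}

\emph{Step 2.} Let $\Lambda\ge4$, $y\in A(x,r)$ and $z\in A(x,\Lambda r)$. Write $\Pi^\perp:=\Pi_{H(x)^\perp}$. Comparing $H(y)$, $\RR_{yz}H(z)$, $\RR_{yz}\RR_{xz}H(x)$ and $H(x)$ in turn gives
\[
d(x,y)\le a(y,z)+a(x,z)+\|\Pi^\perp(\RR_{yz}-\RR_{xz})\|.
\]
Let $u$ and $w$ be the unit vectors in the directions $z-x$ and $z-y$. Then
\[
\RR_{yz}-\RR_{xz}=2u(u-w)^T+2(u-w)w^T,\qquad u-w=\frac{(|z-y|-|z-x|)u+(y-x)}{|z-y|}.
\]
Since $|x-y|/|z-y|\le4/\Lambda$, we have $|u-w|\le8/\Lambda$ and $|\Pi^\perp(u-w)|\le4(t(x,z)+t(x,y))/\Lambda$. Consequently
\begin{equation}\label{three}
d(x,y)\le a(y,z)+a(x,z)+\frac{24}{\Lambda}\big(t(x,y)+t(x,z)\big).
\end{equation}

\emph{Step 3.} Take the $p$-th power of \eqref{three}, average over $z$, integrate over $y$ and $x$, and divide by $r^{2m}$. A term $f(x,z)^p$ contributes at most $C\Lambda^mI_f(\Lambda r)$. In the term $a(y,z)^p$ we first integrate over $x\in B_{2r}(y)$. With \eqref{It} we obtain, whenever $\Lambda r$ is small,
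\[
I_d(r)\le C\Lambda^{m-p}\big(I_d(r)+I_d(\Lambda r)\big)+C_\Lambda J(r).
\]
Here $C$ does not depend on $\Lambda$, and $J(r)$ is the energy of those pairs in the $1$-neighbourhood of $K$ whose distance lies in $[r,4\Lambda r]$. Note that $\sum_lJ(2^{-l})<\infty$.

As $p>m$, we can fix a power $\Lambda$ of $2$ with $C\Lambda^{m-p}\le1/4$. Sum over $r=2^{-l}$, $l_0\le l\le l_1$, with $l_0$ large. All terms $I_d$ on the right can be absorbed, except for $\log_2\Lambda$ of them that do not depend on $l_1$. Thus $\sum_{l\ge l_0}I_d(2^{-l})<\infty$, which gives \eqref{sob}.
\end{proof}

Let $\bar H(y,s)$ be the $\mu$-mean of $\Pi_H$ over $B_s(y)$. By (F1) and (P2),
\begin{equation}\label{mean}
\|\bar H(y,s)-\Pi_{P(y,s)}\|\to0\quad\text{locally uniformly as }s\to0.
\end{equation}
Lebesgue's differentiation theorem now gives
\begin{equation}\label{leb}
P(y,s)\to H(y)\quad\text{as $s\to0$, for $\mu$-almost every }y.
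\end{equation}
From now on $\gamma:=1/8$.

\begin{lem}[Covering of tilted balls]\label{lem:cover}
Let $\eta\in(0,1)$. For small $r$ there are countably many balls, with radii $s_i$ satisfying $\sum s_i^\gamma\le(\eta r)^\gamma$, such that the following holds. If $y\in\Gamma\cap B_{3r}(x)$, $0<s\le4r$ and $\angle(P(y,s),P(x,r))>\eta$, then $B_{2s}(y)$ lies in one of these balls.
\end{lem}

\begin{proof}
Put $D(B):=\int_B\int_Bd(y,z)^p|y-z|^{-2m}\,d\mu\,d\mu$ and $r_l:=2^{2-l}r$. Let $(y,s)$ be as stated, with $r_{l+1}<s\le r_l$. By (P3) and \eqref{mean} we have $\|\bar H(y,r_l)-\bar H(y,r_0)\|>\eta/2$. So there is $h<l$ with
\[
\|\bar H(y,r_{h+1})-\bar H(y,r_h)\|\ge c\eta2^{-h\gamma/p}.
\]
Jensen's inequality and (F1) give $D(B_{r_h}(y))\ge c\eta^p(r_h/r)^\gamma$, and $B_{r_h}(y)\supset B_{2s}(y)$.

By Vitali's lemma, the balls $B_{r_h}(y)$ obtained in this way have a disjoint subfamily such that each of them lies in the fivefold enlargement of a member of the subfamily. The radii $s_i$ of these enlargements satisfy $\sum(s_i/r)^\gamma\le C\eta^{-p}D(B_{7r}(x))$. By Lemma \ref{lem:sob} the right side tends to zero uniformly as $r\to0$.
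\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
We have proved \eqref{sob}. By \eqref{leb} and (P1), $H$ is the tangent plane almost everywhere.

Fix $x_0\in\Gamma$ and a small $\eta>0$. By (P1) and Lemma \ref{lem:cover}, Proposition \ref{prop:B} applies. It gives a $(1+C\eta)$-bi-Lipschitz homeomorphism $\Phi$ of $\R^n$ that maps a neighbourhood of $x_0$ in $\Gamma$ into a plane $P\in\G$. It remains to show that $\Phi(\Gamma)$ contains all points of $P$ near $\Phi(x_0)$.

Otherwise take $w\in P\setminus\Phi(\Gamma)$ close to $\Phi(x_0)$, and a point $\Phi(y)\in\Phi(\Gamma)$ nearest to $w$. Then $y$ is close to $x_0$. Blow up $\Phi$ and $\Gamma$ at $y$. By (F2) and the Arzel\`a--Ascoli theorem, we obtain a bi-Lipschitz map from an $m$-plane into a closed half-space of $P$ that sends $0$ to a boundary point. This contradicts invariance of domain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adm}]
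In view of Proposition \ref{prop:flat} and Theorem \ref{thm:core}, only the statement on graphs remains. By \eqref{coneangle}, the largest principal angle between $P(y,s)$ and $H(y)$ is at most $\arctan\alpha+o(1)$, locally uniformly in $y\in\Sigma^*$.

Fix $x_0\in\Sigma$, and let $y\in\Sigma^*$ and $z\in\Sigma$ be distinct points of $B_r(x_0)$. Compare $z-y$ successively with $P(y,|z-y|)$, $H(y)$, $P(y,r)$ and $P(x_0,r)$. By (P1) and (P3), the angle between $z-y$ and $P(x_0,r)$ is at most $2\arctan\alpha+o(1)$ as $r\to0$. By density the same bound holds for all $y\in\Sigma\cap B_r(x_0)$, and it is less than $\pi/2$ for $\alpha<1$ and small $r$. So the projection onto $P(x_0,r)$ is bi-Lipschitz on $\Sigma\cap B_r(x_0)$. Its image is open by invariance of domain.
\end{proof}

\begin{rem}\label{rem:2m}
For $n=2m$, a set in $\Aam$ with locally finite energy is an embedded Lipschitz submanifold for all $\alpha$ and $M$, although $H$ need not be tangent. Indeed, in case (N), \eqref{limcone} forces $Z_0=N^\perp$. So on each small ball $H$ is close in measure either to the approximating plane or to its orthogonal complement. Nearby balls of comparable size have a common blow-up and hence the same type. The type is therefore independent of the small radius and locally constant in the centre. On the part of the second type replace $H$ by $H^\perp$, which leaves $a$ unchanged there, and apply Theorem \ref{thm:core} to each of the two parts.
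\end{rem}

\subsection{Rectifiable sets without boundary}
Let $k:=n-m$. We identify affine $k$-simplices with points of $(\R^n)^{k+1}$, equipped with Lebesgue measure $|\cdot|$. For a simplex $\sigma$ and a Borel set $A$, Fubini's theorem gives
\[
\int_{\R^n}\#(A\cap(\sigma+v))\,dv\le\HM^k(\sigma)\,\HM^m(A).
\]
In particular,
\begin{equation}\label{crofton}
|\{\sigma\subset B_R:\sigma\cap A\ne\emptyset\}|\le C(R)\,\HM^m(A\cap B_R).
\end{equation}
For $\Sigma$ of locally finite measure, the parity $i_\Sigma(\sigma)\in\{0,1\}$ of $\#(\Sigma\cap\sigma)$ is thus defined for almost every $\sigma$. Given a round set $S$, we write $\Sigma_j\Rightarrow S$ if
\begin{itemize}
\item[(C1)] $V_j(K)\to0$ for every compact $K$ disjoint from $\hat S$, and
\item[(C2)] $i_{\Sigma_j}\to i_S$ in $L^1_{\rm loc}$.
\end{itemize}
Limits are unique, and this convergence commutes with convergent sequences of translations and dilations. By (C2) and \eqref{crofton}, the measure of $\Sigma_j$ in any ball centred on $S$ has a positive lower limit. Together with (C1) this shows:
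\begin{equation}\label{mass}
\text{if $\Sigma_j\Rightarrow S$, then $\liminf V_j(U)>0$ for every open $U$ that meets $\hat S$.}
\end{equation}

To quantify the convergence, let $\Delta(\Sigma,S)$ be the infimum of all $\delta\in(0,1)$ such that both
\[
\HM^m\big(\{y\in\Sigma\cap B_{1/\delta}:\dist((y,H(y)),\hat S)>\delta\}\big)\quad\text{and}\quad|\{\sigma\subset B_{1/\delta}:i_\Sigma(\sigma)\ne i_S(\sigma)\}|
\]
are at most $\delta$. If there is no such $\delta$, put $\Delta(\Sigma,S):=1$. If round sets $S_j$ converge locally smoothly to $S$, then $\Sigma_j\Rightarrow S$ is equivalent to $\Delta(\Sigma_j,S_j)\to0$.

The following version of the constancy theorem needs no bound on the measure.

\begin{lem}[Constancy]\label{lem:const}
If the sets $\Sigma_j$ are without boundary and satisfy {\rm(C1)}, then a subsequence of $i_{\Sigma_j}$ converges in $L^1_{\rm loc}$ to $0$ or to $i_S$.
\end{lem}

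\begin{proof}
Let $\sigma,\sigma_0$ be simplices transversal to $S$ whose boundaries miss $S$, and suppose $i_S(\sigma_0)=1$. The linking number with $S$ is an isomorphism from $\tilde H_{k-1}(\R^n\setminus S;\mathbb Z_2)$ to $\mathbb Z_2$. Hence there is an affine chain $Q$ in $\R^n\setminus S$ such that $\sigma+i_S(\sigma)\sigma_0+Q$ is a cycle.

For small $v$, the chain $Q+v$ stays in a fixed compact set disjoint from $S$. By (C1), the set of such $v$ for which it meets $\Sigma_j$ has measure tending to zero. By Definition \ref{def:cycle},
\[
i_{\Sigma_j}(\sigma+v)-i_S(\sigma+v)\,i_{\Sigma_j}(\sigma_0+v)\to0\quad\text{in measure for $v$ near $0$.}
\]
By Fubini's theorem and dominated convergence, $i_{\Sigma_j}(\sigma)-i_S(\sigma)i_{\Sigma_j}(\sigma_0)\to0$ locally in measure on the set of all pairs with $i_S(\sigma_0)=1$. A subsequence converges almost everywhere. Fix $\sigma_0$ such that it converges for almost every $\sigma$, and pass to a further subsequence on which $i_{\Sigma_j}(\sigma_0)$ is constant.
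\end{proof}

We use two compact families of round sets,
\[
\mathscr K:=\{S:0\in S,\ \kappa(S)\le1\},\qquad\mathscr K':=\{S:\dist(0,S)\le1/100,\ \kappa(S)\le2\}.
\]

\begin{lem}[Improvement of closeness]\label{lem:impr}
There is $\delta_0=\delta_0(m,n)>0$ with the following property. Let $\Sigma_j$ be rectifiable sets without boundary, with vanishing energy and with $\Delta(\Sigma_j,S_j)<\delta_0$ for some $S_j\in\mathscr K$. Then a subsequence satisfies $\Sigma_j\Rightarrow S$ for some $S\in\mathscr K'$.
\end{lem}

\begin{proof}
Fix a small $\omega>0$. By \eqref{mass} and compactness of $\mathscr K$, an argument by contradiction shows the following for small $\delta_0$. If $\Delta(\Sigma_j,S_j)<\delta_0$, then $V_j$ gives mass at least $\delta_0$ to the $\omega$-ball about each point of $\hat S_j$ over $\overline{B_1}$.

Pass to a subsequence with $S_j\to S'\in\mathscr K$, and apply Lemma \ref{lem:blow}. Then $Z$ comes within $2\omega$ of every point of $\hat S'$ over $\overline{B_1}$. Choose $(x,P)\in Z$ this close to $(0,T_0S')$, a unit vector $\nu'\in T_0S'$, and $\nu:=\Pi_P\nu'$.

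The geodesic of $S'$ through $0$ with direction $\nu'$ contains two points $y'_\pm$ with $|y'_\pm|=1$ and $\pm\langle\nu',y'_\pm\rangle\ge\sqrt3/2$. Choose $y_\pm\in Z_0$ within $2\omega$ of them. For small $\omega$ the numbers $\langle\nu,y_\pm-x\rangle$ have opposite signs, which excludes (N). So $Z\subset\hat S$ for a round set $S$, and (C1) holds. The formula
\[
\kappa(S)=2|\Pi_{P^\perp}(y_+-x)|/|y_+-x|^2
\]
and its analogue for $S'$ show that $S\in\mathscr K'$ for small $\omega$.

Finally, take $\delta_0$ smaller than the positive minimum of $|\{\sigma\subset B_1:i_{S'}(\sigma)=1\}|$ over $S'\in\mathscr K$. Then no subsequence of $i_{\Sigma_j}$ tends to $0$, and Lemma \ref{lem:const} gives (C2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
\emph{Step 1: Good balls.} For $x\in\R^n$ call $(x,r)$ \emph{good} if $\Delta(\Sigma_{x,r},S')<\delta_0$ for some $S'\in\mathscr K$. For a good pair choose $S\in\mathscr K'$ minimizing $\Delta(\Sigma_{x,r},S)$ up to an error $r$, and put
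\[
S(x,r):=x+rS,\qquad\kappa(x,r):=\kappa(S).
\]
By Lemma \ref{lem:impr}, $\Delta(\Sigma_{x,r},S)\to0$ as $r\to0$, uniformly over good pairs. Compactness of $\mathscr K'$ and uniqueness of limits therefore give:
\begin{itemize}
\item[($*$)] Let $r_j\to0$, let $(y_j,s_j)$ be good, and let $|y_j-x_j|/r_j$, $s_j/r_j$ and $r_j/s_j$ be bounded. Then $\Sigma_{x_j,r_j}\Rightarrow S$ along a subsequence, for some round set $S$. Along any such subsequence, $(S(y_j,s_j)-x_j)/r_j\to S$.
\end{itemize}
Arguing by contradiction from ($*$), we find $r_0>0$ such that every good pair $(x,r)$ with $r\le r_0$ has the following properties.
\begin{itemize}
\item[(G1)] If $\kappa(x,r)\le1$ and $y\in S(x,r)\cap B_{10r}(x)$, then $(y,r)$ and $(y,r/2)$ are good.
\item[(G2)] If $(y,s)$ is good, $s\in\{r,r/2\}$ and $|y-x|\le20r$, then
\[
\dist(y,S(x,r))\le r/50\quad\text{and}\quad|\kappa(y,s)\,r/s-\kappa(x,r)|\le1/100.
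\]
\end{itemize}

\emph{Step 2: Construction of a sheet.} Almost every $x_0\in\Sigma$ lies on a $C^1$-submanifold whose symmetric difference with $\Sigma$ has density zero at $x_0$. For such a point, \eqref{crofton} gives $\Sigma_{x_0,r}\Rightarrow T_{x_0}\Sigma$ as $r\to0$. Fix $\rho\le r_0$ such that $(x_0,r)$ is good for all $r\le\rho$ and $\kappa(x_0,\rho)\le1/2$. Put $\rho_l:=2^{-l}\rho$.

Let $A_0$ be the set of points that can be reached from $x_0$ by finitely many steps of length less than $10\rho$ within $\{x:(x,\rho)\text{ is good}\}$. Define
\[
A_{l+1}:=\{y:(y,\rho_{l+1})\text{ is good},\ \dist(y,A_l)<\rho_l\}.
\]
We claim that
\begin{equation}\label{sat}
\kappa(x,\rho_l)\le1\quad\text{and}\quad S(x,\rho_l)\cap B_{10\rho_l}(x)\subset A_l\qquad\text{for all }x\in A_l.
\end{equation}

Suppose that $\kappa(x,\rho)>1$ for some $x\in A_0$. Then $S(x,\rho)$ is a sphere of radius less than $\rho$. By (G2), every $y\in B_{20\rho}(x)$ for which $(y,\rho)$ is good lies in $B_{3\rho}(x)$. No chain of steps can leave this ball, so $x_0\in B_{3\rho}(x)$. Now (G2) gives $\kappa(x_0,\rho)>1/2$, a contradiction. With (G1) this proves \eqref{sat} for $l=0$.

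Assume \eqref{sat} for $l$. Let $x'\in A_{l+1}$, and take $x\in A_l$ with $|x-x'|<\rho_l$. By (G2) we have $\kappa(x',\rho_{l+1})\le1$. If $y\in S(x',\rho_{l+1})\cap B_{10\rho_{l+1}}(x')$, then $(y,\rho_{l+1})$ is good by (G1). By (G2), $y$ lies within $\rho_l/50$ of $S(x,\rho_l)\cap B_{10\rho_l}(x)\subset A_l$. Hence $y\in A_{l+1}$, and \eqref{sat} follows.

By (G1), the Hausdorff distance between $A_l$ and $A_{l+1}$ is at most $\rho_l$. So these sets converge to a closed set $\Gamma$ at Hausdorff distance at most $2\rho_l$ from $A_l$. Since $x_0\in A_l$ for all $l$, we have $x_0\in\Gamma$.

\emph{Step 3: The sheet is asymptotically flat.} Let $x_j\in\Gamma$ and $r_j\to0$. Passing to subsequences, choose $l_j$ with $\rho_{l_j}/r_j\to\lambda\in[1,2]$, and use ($*$) to get $\Sigma_{x_j,r_j}\Rightarrow S$. We may also assume that, for each $h\in\mathbb Z$, the sets $(A_{l_j+h}-x_j)/r_j$ converge locally to a closed set $A^h$. This set is not empty.

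Apply ($*$) to points of $A_{l_j+h}$, and use \eqref{sat}. We find that $\kappa(S)\le2^h/\lambda$, that $A^h$ lies within $\lambda2^{-h}/100$ of $S$, and that
\[
S\cap B_{9\lambda2^{-h}}(y)\subset A^h\quad\text{for all }y\in A^h.
\]
Letting $h\to-\infty$ shows that $S$ is a plane. By connectedness, $S\subset A^h$ for every $h$. Letting $h\to+\infty$ now shows that $\Gamma_{x_j,r_j}\to S$ locally in the Hausdorff sense.

By \eqref{mass}, $\Sigma$ has positive lower density at every point of $\Gamma$. Its density is zero at $\HM^m$-almost every point outside $\Sigma$ \cite[Theorem 6.2]{Ma}, so $\HM^m(\Gamma\setminus\Sigma)=0$. With the field inherited from $\Sigma$, the set $\Gamma$ therefore has finite energy, and (C1) gives (F2).

In particular $\Gamma$ is Reifenberg flat with arbitrarily small constant. For such a closed set, the projection of $\Gamma\cap B_{r/2}(x)$ onto the approximating plane covers a disk of radius $r/4$, for $x$ in a compact subset of $\Gamma$ and small $r$ \cite[Proposition 3.9]{KM}. This gives (F1). By Theorem \ref{thm:core}, $\Gamma$ is an embedded Lipschitz submanifold with almost isometric charts.

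\emph{Step 4: Disjointness.} Let $\Gamma(x_0)$ be the component of $\Gamma$ that contains $x_0$. Suppose that two such manifolds meet. Their union is a connected Lipschitz immersed manifold of finite energy, so it is embedded by Theorem \ref{thm:adm}. Each of the two is closed in the union, and open by invariance of domain. Hence they coincide.

The different manifolds $\Gamma(x_0)$ are thus disjoint. Each has positive measure and lies in $\Sigma$ up to a null set, so there are at most countably many. They cover almost all of $\Sigma$.
\end{proof}

\section{Necessary and sufficient regularity for finite energy}

In this section $\Sigma$ is an embedded Lipschitz submanifold. If its energy is locally finite for some $\tau>-1$, then it is asymptotically flat by Proposition \ref{prop:flat}, and the results and notation of Section \ref{sec:charts} apply.

\begin{proof}[Proof of Theorem \ref{thm:space}(i)]
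The necessity of \eqref{sob} is Lemma \ref{lem:sob}. For sufficiency we follow the argument given for graphs in \cite[Lemma 4.3]{KM}. By \eqref{adt}, it is enough to integrate $t^p|x-y|^{-2m}$ over the image of a bi-Lipschitz parametrization $g\colon\Omega\to\Sigma$, where $\Omega\subset\R^m$ is a ball. For almost all $\xi,\zeta\in\Omega$, integration along the segment gives
\[
t(g(\xi),g(\zeta))\le C\int_0^1d\big(g(\xi),g(\xi+s(\zeta-\xi))\big)\,ds.
\]
Jensen's inequality and the substitution $\zeta'=\xi+s(\zeta-\xi)$ yield
\[
\int_\Omega\int_\Omega\frac{t(g(\xi),g(\zeta))^p}{|\xi-\zeta|^{2m}}\,d\zeta\,d\xi\le C\int_0^1s^m\,ds\int_\Omega\int_\Omega\frac{d(g(\xi),g(\zeta'))^p}{|\xi-\zeta'|^{2m}}\,d\zeta'\,d\xi<\infty.
\]
If $g(\xi)=\xi+u(\xi)$ parametrizes a Lipschitz graph, then $d(g(\xi),g(\zeta))$ is comparable to $\|Du(\xi)-Du(\zeta)\|$. So \eqref{sob} means $Du\in W^{m/p,p}_{\rm loc}$, and $m/p=1/(1+\tau)$.
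\end{proof}

For part (ii) we use the following fact from \cite{Br}. If $f$ is a measurable function on an interval $I$, then
\begin{equation}\label{brezis}
\int_I\int_I\frac{|f(s)-f(s')|^m}{|s-s'|^{m+1}}\,ds\,ds'<\infty\quad\Longrightarrow\quad f\text{ is constant almost everywhere.}
\end{equation}
We apply it to $h_e(x):=|\Pi_{H(x)}e|^2$. If $e\perp x-y$, then $\RR_{xy}e=e$, and therefore
\begin{equation}\label{joach}
|h_e(x)-h_e(y)|\le a(x,y)\,|e|^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:space}(ii)]
Suppose all components are round. Then $a$ vanishes on each of them. A compact set meets only finitely many, at positive distance from each other, so the energy is locally finite.

For the converse we may assume $\tau=0$. Fix $x_0\in\Sigma$ and $K:=\Sigma\cap\overline{B_1(x_0)}$.

\emph{Step 1: Slices.} Let $\ell$ range over the linear maps $\R^n\to\R^{m-1}$ of norm at most $2$, with Lebesgue measure. Let $\nu_{\ell,c}$ be the restriction of $\HM^1$ to $K\cap\ell^{-1}(c)$. The coarea inequality gives $\int\nu_{\ell,c}\,dc\le C\mu$. For almost every $c$, the measure $\nu_{\ell,c}$ is finite and is the weak limit of the means of $\nu_{\ell,c'}$ over $c'\in B_\eps(c)$. For continuous $\phi\ge0$, Fatou's lemma thus gives
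\begin{align*}
\iint\Big(\iint\phi\,d\nu_{\ell,c}\,d\nu_{\ell,c}\Big)dc\,d\ell&\le\liminf_{\eps\to0}\frac{C}{\eps^{m-1}}\int_K\int_K\phi(x,y)\,\big|\{\ell:|\ell(x-y)|<\eps\}\big|\,d\mu\,d\mu\\
&\le C\int_K\int_K\frac{\phi(x,y)}{|x-y|^{m-1}}\,d\mu\,d\mu.
\end{align*}
This inequality between finite measures extends to Borel functions $\phi\ge0$. Take $\phi=a^m|x-y|^{-m-1}$. Then almost every slice has finite length and finite double integral of $\phi$, and \eqref{leb} holds at $\HM^1$-almost all of its points. Call such slices \emph{generic}.

Parametrize an arc in a generic slice by arclength. Chords are no longer than arcs, so \eqref{brezis} and \eqref{joach} show that $h_e$ is almost everywhere constant on the arc for every $e\perp\ker\ell$.

\emph{Step 2: $\Sigma$ is a graph near $x_0$.} Let $r$ be small, $x\in\Sigma\cap B_r(x_0)$, $P:=P(x,r)$ and $0<s\le r$. We claim:
\begin{equation}\label{noturn}
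\text{if $\angle(P(x,s'),P)\le1/2$ for all $s'\in[s,r]$, then $\angle(P(x,s),P)\le1/4$.}
\end{equation}
By (P3) we may assume $s\le r/10$. Translate $x$ to $0$, and fix a unit vector $e\in P$. Choose a linear map $\pi=(\ell,\ell')\colon\R^n\to\R^{m-1}\times\R$ whose rows are very close to an orthonormal basis of $P$ beginning with $e$. We can do this so that the slice $K\cap\ell^{-1}(c)$ is generic for some $|c|<s/10$.

Let $g$ be a fixed bi-Lipschitz parametrization of $\Sigma$ near $x_0$. By (F2), its blow-ups subconverge to bi-Lipschitz maps onto the limit planes. So for small $r$, the map $\pi\circ g$ has degree $\pm1$ on $g^{-1}(B_r)$ over the ball of radius $r/2$ in $\R^m$. The continuation principle \cite{LS} states that a homotopy with nonzero degree and no zeros on the boundary has a continuum of zeros joining its two ends. Applied to $\pi\circ g-(c,\theta)$, $0\le\theta\le r/4$, it gives a continuum in $\Sigma\cap B_r\cap\ell^{-1}(c)$ that contains points $y,z$ with $\pi(y)=(c,0)$ and $\pi(z)=(c,r/4)$.

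We have $|z|>r/5$. Also $|y|<s$, since otherwise (P1) and the hypothesis of \eqref{noturn} would give $|\pi(y)|\ge|y|/2>|c|$. A continuum of finite length is arcwise connected, so the slice contains an arc from $y$ to $z$.

Apply Lemma \ref{lem:cover} with $\eta=1/100$ at the scales $s$ and $r$. The covering balls have total diameter at most $s/50$ and $r/50$, respectively. The arc crosses both $B_{2s}\setminus B_s$ and $B_{r/5}\setminus B_{r/10}$. By \eqref{leb}, it has a subset of positive length on which $\angle(H,P(x,s))\le\eta$, and another on which $\angle(H,P)\le\eta$. For the normalized first row $e'$ of $\ell$, Step 1 gives
\[
|\Pi_{P(x,s)}e'|^2\ge|\Pi_Pe'|^2-2\eta.
\]
Letting $e'\to e$ yields $|\Pi_{P(x,s)^\perp}e|^2\le1/50$. This proves \eqref{noturn}.

By (P3) and induction over dyadic scales, $\angle(P(x,s),P(x,r))\le1/2$ for all $s\le r$. With (P1), (P3) and invariance of domain, it follows that near $x_0$ the set $\Sigma$ is a Lipschitz graph over every plane $Q$ close to $P(x_0,r)$.

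\emph{Step 3: Smoothness.} Let $g(\xi)=\xi+u(\xi)$ be such a graph parametrization over a ball in $Q$. Consider the quadratic forms $q_\xi(e):=h_e(g(\xi))$ on $Q$. Write the energy in polar coordinates. For almost every direction $v\in Q$ and almost every line in that direction, the double integral of $a^m|s-s'|^{-m-1}$ along the line is finite. By \eqref{brezis} and \eqref{joach},
\[
\partial_v\,q_\xi(e)=0\quad\text{in the sense of distributions, for all $e\in Q$ with $e\perp v$.}
\]
By continuity this holds for all $v\in Q$.

This is a linear first order system for $q$ with constant coefficients, and its symbol is injective. Indeed, let $0\ne\zeta\in Q$, and suppose $\langle\zeta,v\rangle q(e)=0$ for all orthogonal $v,e\in Q$. Then $q(e)=0$ for all $e\notin\R\zeta$, so $q=0$ because $m\ge2$. By elliptic regularity, $q_\xi$ is smooth in $\xi$.

As $Q$ varies, we obtain an open set of vectors $e\in\R^n$ for which $h_e$ agrees almost everywhere near $x_0$ with a smooth function on $\R^n$. Finitely many of these $h_e$ determine $\Pi_H$ linearly. Hence $Du(\xi)=G(\xi,u(\xi))$ with a smooth function $G$, and $u$ is smooth.

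\emph{Step 4: Umbilicity.} Near any of its points, taken as the origin, write $\Sigma$ as the graph of a smooth function $u$ over the tangent plane. If $w$ is a unit tangent vector orthogonal to $\xi$, then $\RR_{0,g(\xi)}w=w$. Therefore
\[
a(0,g(\xi))\ge\dist(w,T_{g(\xi)}\Sigma)=|D^2u(0)(\xi,w)|+O(|\xi|^2).
\]
For almost every choice of the origin, $a(0,g(\xi))^m|\xi|^{-2m}$ is integrable near $\xi=0$. This forces $D^2u(0)(\xi,w)=0$ for all $\xi\perp w$. So $\Sigma$ is totally umbilic. Since $m\ge2$, each component is an open subset of a round set. Being closed, it is the whole round set.
\end{proof}

\appendix

\section{Vanishing conformal angles}\label{app:A}

\begin{lem}\label{lem:A}
Let $Z\subset\R^n\times\G$, and suppose that its projection $Z_0$ to $\R^n$ has at least two points. Assume that $\RR_{xy}P=Q$ for all $(x,P),(y,Q)\in Z$ with $x\ne y$. Then {\rm(T)} or {\rm(N)} of Lemma \ref{lem:blow} holds.
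\end{lem}

\begin{proof}
By the hypothesis, each point of $Z_0$ carries exactly one plane. Equip $\R\times\R^n\times\R$ with the Lorentz form $[(s,v,t),(s',v',t')]:=\langle v,v'\rangle-st'-s't$. Put
\[
X(x):=(1,x,|x|^2/2),\qquad W(x,P):=\R X(x)\oplus DX(x)P.
\]
Then $[X(x),X(y)]=-|x-y|^2/2$, and $W(x,P)$ is orthogonal to $X(x)$. So $X(y)\notin W(x,P)$ for $y\ne x$. A direct computation gives
\[
DX(y)\RR_{xy}v=DX(x)v-\frac{2\langle v,x-y\rangle}{|x-y|^2}\big(X(x)-X(y)\big).
\]
For different elements of $Z$ we thus have $W(x,P)+W(y,Q)=W(x,P)\oplus\R X(y)$. Hence any two of these $(m+1)$-dimensional spaces meet in dimension $m$.

Fix two of them, $W_i=W(x_i,P_i)$, and put $U:=W_1\cap W_2$ and $Y:=W_1+W_2$. A space $W$ of the family that does not contain $U$ meets $W_1$ and $W_2$ in two different hyperplanes of $W$, so $W\subset Y$. Suppose there were $W_3\not\subset Y$ and $W_4\not\supset U$. Then $W_3\cap Y=U$ and $W_4\subset Y$, so $W_3\cap W_4\subset U\cap W_4$ would have dimension less than $m$. Hence either all the spaces lie in $Y$, or all contain $U$.

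In the first case we may assume $x_1=0$ after a translation. The set
\[
S:=\{z:X(z)\in Y\}=\big\{z:\Pi_{P_1^\perp}z=|z|^2\,\Pi_{P_1^\perp}x_2/|x_2|^2\big\}
\]
is round and contains $Z_0$. For $(z,P)\in Z$, both $W(z,P)$ and $W(z,T_zS)$ lie in the orthogonal space of $X(z)$ within $Y$, which has dimension $m+1$. So they coincide, and $P=T_zS$. This is (T).

In the second case let $(x,P)\in Z$ and $\nu\in P$. Since $X(x)\notin U$, we have $W(x,P)=U\oplus\R X(x)$. So $DX(x)\nu+2\lambda X(x)\in U$ for some $\lambda$. This vector is orthogonal to $X(y)$ for all $y\in Z_0$, which reads $\langle\nu,y-x\rangle=\lambda|y-x|^2$. This is (N).
\end{proof}

\section{Lipschitz charts}\label{app:B}

\begin{prop}[Straightening]\label{prop:B}
There are absolute constants $\eta_0\in(0,1/200]$ and $C$ with the following property. Let $x_0\in\Gamma\subset\R^n$, $r_0>0$ and $0<\eta\le\eta_0$, and let planes $P(x,r)\in\G$ be given for $x\in\Gamma$, $r>0$. Suppose that
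\begin{equation}\label{chord}
|\Pi_{P(y,|y-z|)^\perp}(y-z)|\le\eta|y-z|\quad\text{for distinct }y,z\in\Gamma\cap B_{r_0}(x_0),
\end{equation}
and that the conclusion of Lemma \ref{lem:cover} holds for all $x\in\Gamma\cap B_{r_0}(x_0)$ and $r\le r_0$. Then some $(1+C\eta)$-bi-Lipschitz homeomorphism of $\R^n$ maps $\Gamma\cap B_{r_0}(x_0)$ into $P(x_0,r_0)$.
\end{prop}

\begin{proof}
We first treat a finite set $Y\subset\Gamma\cap B_{r_0}(x_0)$ containing $x_0$, with constants independent of $Y$. Let $s_0>0$ be a lower bound for the distances between its points. For a ball $B=B_r(x)$ with $x\in Y$ and $r\le r_0$, write $P_B:=P(x,r)$.

\emph{Step 1: The children of $B$.} Call $B_{2s}(y)$ \emph{tilted} if $y\in Y\cap3B$, $s_0\le s\le4r$ and $\angle(P(y,s),P_B)>\eta$. Consider families of balls $B_i=B_{r_i}(x_i)$, $i\ge1$, with distinct centres in $Y\cap3B$, such that every tilted ball lies in some $B_i$. Recentring the balls of Lemma \ref{lem:cover} and doubling their radii gives such a family with $\sum r_i^\gamma\le(2\eta r)^\gamma$.

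There are finitely many possible centres, and the condition on the radii is closed. So some family minimizes $\sum r_i^\gamma$. We call its members the \emph{children} of $B$ and order them so that $r_1\ge r_2\ge\cdots$. They satisfy
\begin{equation}\label{children}
\sum_ir_i\le\frac r{100},\qquad r_i\ge2s_0,\qquad\angle(P_{B_i},P_B)\le\eta,\qquad\sum_{j>i,\ 4B_j\cap4B_i\ne\emptyset}r_j\le\frac{r_i}{100}.
\end{equation}
The first inequality follows from $\sum r_i\le(\sum r_i^\gamma)^{1/\gamma}$. The second holds because each child contains a tilted ball. If the third failed, then $2B_i$ would be tilted and hence contained in another child, so $B_i$ could be omitted. For the fourth, note that $B_i$ and all the balls $B_j$ in the sum could be replaced by $9B_i$. By minimality $\sum r_j^\gamma\le(9^\gamma-1)r_i^\gamma$, and $(9^{1/8}-1)^8<1/100$.

\emph{Step 2: The inductive claim.} Call $U=B_R(x)$ a \emph{domain} for $B$ if $r\le R\le2r$ and $\partial U$ meets none of the balls $4B_i$. Put $L:=(1-26\eta)^{-1}$. We claim that for every such $B$ and $U$ there is an $L$-bi-Lipschitz homeomorphism $\Psi$ of $\R^n$, equal to the identity outside $U$, with
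\begin{equation}\label{goal}
|\Pi_{P_B^\perp}(\Psi(y)-\Psi(z))|\le C_1\eta|y-z|\quad\text{for all }y,z\in Y\cap U.
\end{equation}
Here $C_1$ is an absolute constant fixed in Step 4. We use induction on the number of generations of descendants of $B$, which is finite by \eqref{children}. The argument below also covers a ball without children, where it gives the identity.

For each child choose a domain $U_i$ whose boundary, in addition, misses all $4B_j$ with $j>i$. This is possible because, by \eqref{children}, the excluded radii have measure at most $16r_i/100$. \emph{Retain} the index $i$ if $4B_i\subset U$ and $4B_i\not\subset U_h$ for all $h<i$. For retained $h<i$ we then have $4B_i\cap U_h=\emptyset$. In particular, the retained $U_i$ are disjoint subsets of $U$.

Every tilted ball centred in $U$ lies in a retained $U_i$. To see this, take the least $i$ for which it lies in $U_i$. Then $4B_i$ meets $U$, so $4B_i\subset U$, and $4B_i\not\subset U_h$ for $h<i$ by minimality.

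From now on all indices are retained. Let $\Psi_i$ be the map for $(B_i,U_i)$. Let $\Psi'$ equal $\Psi_i$ on $U_i$ and the identity elsewhere.

\emph{Step 3: Twists.} Choose orthogonal maps $O_i$ with $O_iP_{B_i}=P_B$ and $\|O_i-I\|\le2\eta$. By the last inequality in \eqref{children}, there is a $2/r_i$-Lipschitz function $\chi_i\colon\R^n\to[0,1]$, radial about $x_i$, that equals $1$ on $2B_i$, vanishes outside $3B_i$, and is constant on each $4B_j$ with $j>i$.

Start with $w=0$ and treat the indices in increasing order. We maintain the property that $w$ is affine, with a derivative of norm at most $2\eta$, on each ball $4B_j$ not yet treated. If $A$ is this derivative on $4B_i$, replace $w(y)$ by
\[
w(y)+\chi_i(y)\,(O_i-I-A)(y-x_i).
\]
On a later ball $4B_j$ the new derivative is either unchanged or a convex combination of $A$ and $O_i-I$, so the property persists. On $4B_i$ its norm is at most $2\eta+4\eta\cdot3r_i\cdot2/r_i=26\eta$. Later steps do not change $w$ on $U_i$.

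In the end, $\Theta:=\mathrm{id}+w$ is an $L$-bi-Lipschitz homeomorphism. It is the identity outside $U$, and on $U_i$ it is an isometry with linear part $O_i$. Put $\Psi:=\Theta\circ\Psi'$. On $U_i$ this is $\Psi_i$ followed by an isometry, and elsewhere it is $\Theta$. Cutting segments at the boundaries of the finitely many balls $U_i$, respectively $\Theta(U_i)$, shows that $\Psi$ and $\Psi^{-1}$ are $L$-Lipschitz. Thus the distortion does not accumulate over generations.

\emph{Step 4: Proof of \eqref{goal}.} If $y$ and $z$ lie in the same $U_i$, then \eqref{goal} follows from the induction hypothesis and $O_iP_{B_i}=P_B$.

Otherwise put $s:=|y-z|$, where we may assume $s\in[s_0,4r]$. The ball $B_{2s}(y)$ contains both points, so it is not tilted. By \eqref{chord}, $|\Pi_{P_B^\perp}(y-z)|\le2\eta s$.

Suppose $y\in U_i$. Then $z$ lies in a closed half-space disjoint from $U_i$. For every unit vector $e$, the map $\Psi_i$ therefore fixes $z$ and one of the points $z'=z\pm se$. Comparing the squared distances from $y$ and from $\Psi_i(y)$ to $z$ and $z'$ gives
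\[
2s\,|\langle\Psi_i(y)-y,e\rangle|\le(L^2-1)\big(|y-z|^2+|y-z'|^2\big)\le5(L^2-1)s^2.
\]
So in every case $|\Psi'(y)-y|\le C\eta s$, and likewise for $z$. Since $w$ is $26\eta$-Lipschitz, we get $|\Psi(y)-\Psi(z)-(y-z)|\le C\eta s$ with an absolute constant $C$ that does not involve $C_1$. This proves \eqref{goal} with $C_1:=C+2$.

\emph{Step 5: Passage to the limit.} By \eqref{children}, the ball $B=B_{r_0}(x_0)$ has a domain. Apply the claim to it, and let $Y$ increase to a dense subset of $\Gamma\cap B$. The maps are the identity outside $2B$. So a subsequence converges to an $L$-bi-Lipschitz homeomorphism $\Psi$ that satisfies \eqref{goal} on $\Gamma\cap B$. By Kirszbraun's theorem, $\Psi(\Gamma\cap B)$ lies in the graph of a $C\eta$-Lipschitz function $u\colon P_B\to P_B^\perp$. Composing $\Psi$ with $y\mapsto y-u(\Pi_{P_B}y)$ finishes the proof.
\end{proof}

\end{document}
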